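\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Norm}{Norm}

\begin{document}

\title{Kim's invariants over number fields of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n>1$ we determine the degrees in which there are infinitely many number fields over which Kim's invariant for $\Z/n$ takes all $n$ values. The smallest is $2\varphi(n)$. More generally, we determine exactly which systems of Kim invariants for $(\Z/n)^r$ occur over extensions of any degree $d\ge\max(2,r)$ of a given totally complex field containing the $n^{th}$ roots of unity. We also show that in a natural family of abelian fields, the invariants of almost every member are nearly equidistributed.
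\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the set of values that M. Kim's arithmetic Chern--Simons invariant \cite{Kim} takes over number fields of a given degree.

Fix an integer $n>1$ and a primitive $n^{th}$ root of unity $\zeta$. Let $F$ be a totally complex number field containing $\zeta$, and put $X=\Spec(O_F)$. We use $\zeta$ to identify the \'etale sheaf $\mu_n$ with $\Lambda=\Z/n$, so that the invariant map of \cite{Mazur} is an isomorphism $\inv:H^3(X,\Lambda)\to\Lambda$. For a finite group $G$, a homomorphism $f:\pi_1(X)\to G$ and a class $c\in H^3(G,\Lambda)$, Kim's invariant is
\[
S(f,c)=\inv(f_X^*c)\in\Lambda .
\]

Suppose first that $G=\Z/n$ and that $c$ is a generator. Bleher, Chinburg, Greenberg, Kakde, Pappas and Taylor proved in \cite[Thm.~1.2]{B} that infinitely many $F$ admit surjections $f_1,f_2$ with $S(f_1,c)=0$ and $S(f_2,c)\ne0$. The fields they construct have degree divisible by $n^2\varphi(n)$. They ask in \cite[Rem.~1.14]{B} for a non-trivial invariant when $n$ is a prime not dividing $[F:\Q]$. For $n=2$ there are quadratic examples in \cite{CS2}, and Lee and Park \cite{LP} carried the examples of \cite{B} over to semidirect products.

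Call $F$ \emph{full} if every element of $\Lambda$ equals $S(f,c)$ for some surjection $f:\pi_1(X)\to\Z/n$. Our first result finds all the degrees in which there are infinitely many full fields.

\begin{theorem}\label{thm:degrees}
Let $n>1$ and $N\ge1$. There are infinitely many full fields of degree $N$ over $\Q$ if and only if $N$ is even and $N=d\,\varphi(n)$ for an integer $d\ge2$.
\end{theorem}

For an odd prime $n$, this answers the question of \cite{B} in degree $2(n-1)$. If Vandiver's conjecture holds for $n$, then by \cite[Thm.~1.12]{B} no field of smaller degree has even one non-trivial invariant for $\Z/n$.

Theorem \ref{thm:degrees} comes from a result about $G=(\Z/n)^r$. Let $\chi_1,\dots,\chi_r\in H^1(G,\Lambda)$ be the coordinates, and let $\beta$ be the Bockstein map of $0\to\Z/n\to\Z/n^2\to\Z/n\to0$. By the K\"unneth formula, $H^3(G,\Lambda)$ is free over $\Lambda$ on the classes
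\begin{equation}\label{eq:basis}
\chi_i\cup\beta\chi_j\quad(1\le i,j\le r),\qquad \chi_i\cup\chi_j\cup\chi_l\quad(1\le i<j<l\le r).
\end{equation}

\begin{theorem}\label{thm:main}
Let $k$ be a totally complex number field containing $\zeta$. Let $w$ be the number of roots of unity in $k$, and put $m=\gcd(n,w/n)$. Suppose $G=(\Z/n)^r$ and $d\ge\max(2,r)$. The following conditions on a homomorphism $\tau:H^3(G,\Lambda)\to\Lambda$ are equivalent.
\begin{enumerate}
\item[i.] There are a finite extension $F/k$ and a homomorphism $f:\pi_1(X)\to G$ such that $S(f,c)=\tau(c)$ for all $c$.
\item[ii.] $\tau(\chi_i\cup\beta\chi_j)\equiv\tau(\chi_j\cup\beta\chi_i)$ mod $m$ for all $i$ and $j$.
\item[iii.] Infinitely many extensions $F/k$ of degree $d$ admit a surjection $f:\pi_1(X)\to G$ such that $S(f,c)=\tau(c)$ for all $c$.
\end{enumerate}
Given \'etale $k_v$-algebras $A_v$ of degree $d$ for $v$ in a finite set $\Sigma_0$ of finite places, one may also require in (iii) that $F\otimes_kk_v\cong A_v$ for all $v\in\Sigma_0$.
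\end{theorem}

When $n>2$ and $k=\Q(\zeta)$ we have $m=1$, so every $\tau$ occurs. The functional $c\mapsto S(f,c)$ is the Artin--Verdier trace of Sawin and Wood \cite{SW}. They conjecture its distribution in families of Galois extensions, refining work of Lipnowski, Sawin and Tsimerman \cite{LST}. Symmetry relations like (ii) appear in \cite{Abelian} and \cite{LST}. The substance of Theorem \ref{thm:main} is that there are no other constraints, even in degrees that do not depend on $n$ or $k$.

\begin{corollary}\label{cor:base}
Let $k$ and $m$ be as in Theorem \ref{thm:main}, and let $d\ge2$.
\begin{enumerate}
\item[i.] Infinitely many extensions $F/k$ of degree $d$ admit surjections $f_1,f_2:\pi_1(X)\to\Z/n$ with $S(f_1,c)=0$ and $S(f_2,c)$ of order $n$. If $m$ is odd or $d\ge3$, infinitely many of them are full.
\item[ii.] For infinitely many extensions $F/k$ of degree $d$, the group $(\Z/n)^d$ is a direct summand of $Cl(O_F)$.
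\end{enumerate}
\end{corollary}

\begin{remark}
The hypothesis $d\ge r$ cannot simply be dropped. Suppose $n$ is odd and prime to the class number of $k$, and $[F:k]=2$. The involution of $F/k$ preserves $\inv$ and acts by $-1$ on $H^1(X,\Lambda)=\mathrm{Hom}(Cl(O_F),\Lambda)$. So all triple cup products vanish, and the bound $\max(2,r)$ is the best possible for $r\le3$. We do not determine the best bound for $r\ge4$.
\end{remark}

Our last result replaces ``infinitely many'' by ``almost all'' in a family of fields of larger degree. These fields are abelian over $\Q$ when $k=\Q(\zeta)$.

\begin{theorem}\label{thm:density}
Let $k$ be a number field containing $\zeta$, and let $c$ generate $H^3(\Z/n,\Lambda)$. Order by conductor the cyclic extensions $E/\Q$ of degree $n$, keeping only the imaginary ones if $n=2$. For each $\epsilon>0$, the following holds for a set of $E$ of density one. The field $F=kE$ is full, and for every $a\in\Lambda$ the proportion of surjections $f:\pi_1(X)\to\Z/n$ with $S(f,c)=a$ is within $\epsilon$ of $1/n$.
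\end{theorem}

The proof uses genus theory. For $n=2$ and certain real quadratic fields, related formulas and densities are due to Hirano \cite{Hirano} and to Deng, Kurimaru and Matsusaka \cite{DKM}.

The fields in Theorem \ref{thm:main} are defined by polynomials whose values at $d$ fixed points are $n^{th}$ powers. This way of producing large class groups goes back to Yamamoto \cite{Ya}, Azuhata and Ichimura \cite{AI}, and Nakano \cite{Na}. A geometric form of it was used in \cite{BCG} to make cup products vanish over quadratic extensions of $\Q(\zeta)$. Our task is to control all the classes (\ref{eq:basis}) at once. We express those of the first kind by power residue symbols. For those of the second kind we compare two fields with the same completions at the bad places, by a variant of the decomposition formula of \cite{CS2}.

\section{A reformulation via Artin maps}

We write all symbols additively. For a non-zero element $a$ of a field containing $\zeta$, let $[a]$ be the $\Lambda$-valued character with $g(a^{1/n})=\zeta^{[a](g)}a^{1/n}$. If $a$ is a unit at a prime $\fp\nmid n$ of a number field, $(a/\fp)$ denotes the value of $[a]$ on the Frobenius at $\fp$. The Hilbert symbol $(a,b)_v\in\Lambda$ is the value of $[a]$ on the local Artin symbol of $b$. It is antisymmetric, and its sum over all places is zero for global $a$ and $b$. If $a$ is a unit at $\fp\nmid n$, then $(a,b)_\fp=\ord_\fp(b)\,(a/\fp)$.

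The Artin map identifies $H^1(X,\Lambda)$ with $\mathrm{Hom}(Cl(O_F),\Lambda)$. Each $x\in H^1(X,\Lambda)$ equals $[\xi]$ for some $\xi\in F^*$ with $\xi O_F=\fa(x)^n$, and the ideal class of $\fa(x)$ depends only on $x$. Define a bilinear form on $H^1(X,\Lambda)$ by
\[
B(x,y)=y(\fa(x)).
\]
The next lemma is known; see \cite[\S4]{Abelian} and \cite[Props.~1.2, 1.3]{AC}.

\begin{lemma}\label{lem:artin}
There is a sign $\varepsilon$, depending only on conventions, with $\inv(x\cup\beta y)=\varepsilon B(x,y)$.
\end{lemma}

\begin{proof}
We work up to universal signs. Artin--Verdier duality identifies the dual of $H^2(X,\Lambda)$ with $\mathrm{Ext}^1_X(\Lambda,\mathbb{G}_m)$. By \cite[Lemma 4.3]{B}, cup product with $x$ corresponds to the class of $\xi$, whose image in $\mathrm{Pic}(X)$ is the class of $\fa(x)$. Since $\beta$ factors through $H^2(X,\Z)$, its dual is the composite
\[
\mathrm{Ext}^1_X(\Lambda,\mathbb{G}_m)\to\mathrm{Pic}(X)\to\mathrm{Pic}(X)/n=\mathrm{Ext}^2_X(\Lambda,\mathbb{G}_m).
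\]
The last group is paired with $H^1(X,\Lambda)$ by the Artin map.
\end{proof}

\begin{lemma}\label{lem:symm}
If $F$ contains the field $k$ of Theorem \ref{thm:main}, then $\inv(x\cup\beta y)\equiv\inv(y\cup\beta x)$ mod $m$.
\end{lemma}

\begin{proof}
Since $nm\mid w$, the root of unity $\zeta^{n/m}$ has an $n^{th}$ root in $k$. Hence the map $\Lambda\to\mathbb{G}_m$ sending $1$ to $\zeta^{n/m}$ factors through the inclusion $\Z/n\to\Z/n^2$. On cohomology it therefore kills the image of $\beta$. Thus $n/m$ annihilates the invariant of $\beta(x\cup y)=y\cup\beta x-x\cup\beta y$.
\end{proof}

\section{Analysis of $x_i\cup\beta x_j$}\label{s:fields}

Let $k$, $d\ge2$, $\Sigma_0$ and the $A_v$ be as in Theorem \ref{thm:main}. Fix distinct $a_1,\dots,a_d\in O_k$ and put $\delta_{ij}=a_j-a_i$. The Hasse--Weil bound for the smooth plane curves $M+Cy^n=C'z^n$ gives a constant $q_0$ with the following property.
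\begin{enumerate}
\item[$(*)$] Suppose $q>q_0$, $q\equiv1$ mod $n$ and $M,C\in\mathbb{F}_q^*$. As $y$ runs over all but at most $nd$ elements of $\mathbb{F}_q$, each of $y$ and $M+Cy^n$ meets every coset of $(\mathbb{F}_q^*)^n$ in $\mathbb{F}_q^*$.
\end{enumerate}
Let $\Sigma$ consist of $\Sigma_0$, the primes dividing $n\prod_{i<j}\delta_{ij}$ and the primes of norm at most $q_0$. Let $R$ be the ring of $\Sigma$-integers of $k$. For coprime $a,b\in R$ with $b\ne0$, put $(a/b)=\sum\ord_\fp(b)\,(a/\fp)$, summed over the primes of $R$ dividing $b$.

Write $Q(t)=\prod_j(t-a_j)$. For $s=(s_1,\dots,s_d)$, let
\[
P_s(t)=Q(t)\Big(1+\sum_{j=1}^d\frac{s_j^n}{Q'(a_j)(t-a_j)}\Big)
\]
be the monic polynomial of degree $d$ with $P_s(a_i)=s_i^n$ for all $i$. If $s\in R^d$, then $P_s\in R[t]$ and $P_s'(a_i)\equiv L_i(s)$ mod $s_i$, where
\begin{equation}\label{eq:L}
L_i(s)=Q'(a_i)+\sum_{j\ne i}c_{ij}s_j^n,\qquad c_{ij}=\frac{Q'(a_i)}{Q'(a_j)(a_i-a_j)}\in R^*.
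\end{equation}

We next fix local conditions at each $v\in\Sigma$. Put $A_v=k_v^d$ if $v\notin\Sigma_0$. Fix $\lambda_v\in k_v^*$, with $\lambda_v=1$ if $v\in\Sigma_0$. Then $\lambda_v$ is the norm of some $\tilde\lambda\in A_v^*$. The element $\theta_v=-(\tilde\lambda\eta^n)^n$ generates $A_v$ for all $\eta$ in a non-empty Zariski open subset of $A_v$. Choose such an $\eta$ with all components so large that $1-a_i/\theta_v=\eta_i^{n^2}$ for some $\eta_i\in A_v^*$, for each $i$. Then
\[
a_i-\theta_v=(\tilde\lambda\eta^n\eta_i^n)^n,\qquad \sigma_{i,v}:=\Norm_{A_v/k_v}(\tilde\lambda\eta^n\eta_i^n)\in\lambda_v(k_v^*)^n .
\]
So $P_s$ is the characteristic polynomial of $\theta_v$ whenever $s_i^n=\sigma_{i,v}^n$ for all $i$.

Let $\mathcal N_v$ be a neighborhood of $\theta_v$, consisting of generators of $A_v$, on which
\begin{equation}\label{eq:eps}
a_i-\theta=(a_i-\theta_v)\,\epsilon_i(\theta)^n
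\end{equation}
for continuous functions $\epsilon_i:\mathcal N_v\to A_v^*$ with $\epsilon_i(\theta_v)=1$. One more smallness condition on $\mathcal N_v$, depending only on $\theta_v$ and the $a_i$, is imposed in \S\ref{s:triple}.

By the implicit function theorem, the $\sigma_{i,v}$ have open neighborhoods $\Omega_{i,v}\subset\lambda_v(k_v^*)^n$ with the following property. If $s_i\in\zeta^{e_{i,v}}\Omega_{i,v}$ for all $i$, with $e_{i,v}\in\Lambda$, then $\theta_v$ deforms continuously to a root $\theta\in\mathcal N_v$ of $P_s$, and
\begin{equation}\label{eq:si}
s_i=\zeta^{e_{i,v}}\sigma_{i,v}\Norm_{A_v/k_v}(\epsilon_i(\theta)).
\end{equation}
Indeed, the two sides of (\ref{eq:si}) are close and have the same $n^{th}$ power.

\begin{definition}\label{def:adm}
Let $e=(e_{i,v})$ be a family of elements of $\Lambda$, for $1\le i\le d$ and $v\in\Sigma$. We call $s\in R^d$ \emph{admissible of type $e$} if
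\begin{enumerate}
\item[a.] $s_i\in\zeta^{e_{i,v}}\Omega_{i,v}$ for all $i$ and all $v\in\Sigma$;
\item[b.] $s_i$ and $L_i(s)$ are coprime in $R$ for all $i$;
\item[c.] $P_s$ is irreducible over $k$, and if $F=k(\theta)$ is generated by a root of $P_s$, then the characters $x_i=[a_i-\theta]$ cut out an extension of $F$ of degree $n^d$.
\end{enumerate}
We then identify $F\otimes_kk_v$ with $A_v$ by sending $\theta$ to the above root in $\mathcal N_v$.
\end{definition}

\begin{lemma}\label{lem:B}
If $s$ is admissible of type $e$, then each $x_i$ lies in $H^1(X,\Lambda)$ and is trivial at all places over $\Sigma$. Moreover,
\[
B(x_i,x_i)=-(L_i(s)/s_i),\qquad B(x_i,x_j)=\sum_{v\in\Sigma}(\zeta^{e_{i,v}}\lambda_v,\delta_{ij})_v\quad(i\ne j).
\]
\end{lemma}

\begin{proof}
By (\ref{eq:eps}), $a_i-\theta$ is an $n^{th}$ power at all places over $\Sigma$. It is integral over $R$ and has norm $s_i^n$. Let $\fp$ be a prime of $R$ dividing $s_i$. By (b), $a_i$ is a simple root of $P_s$ modulo $\fp$. So exactly one prime $\mathfrak P$ over $\fp$ divides $a_i-\theta$, and $F_{\mathfrak P}=k_\fp$. Write $P_s(t)=(t-\theta)P_1(t)$ over this completion. Then
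\[
(a_i-\theta)P_1(a_i)=s_i^n,\qquad P_1(a_i)\equiv L_i(s)\not\equiv0\ \text{ mod }\fp .
\]
Thus $\ord_{\mathfrak P}(a_i-\theta)=n\ord_\fp(s_i)$, and it follows that $x_i$ is everywhere unramified. We also see that $x_i(\mathfrak P)=-(L_i(s)/\fp)$. For $j\ne i$ we have $a_j-\theta\equiv\delta_{ij}$ mod $\mathfrak P$, so $x_j(\mathfrak P)=(\delta_{ij}/\fp)$.

The primes over $\Sigma$ contribute nothing to $x_j(\fa(x_i))$. Summing over $\fp$ gives the first formula, as well as $B(x_i,x_j)=(\delta_{ij}/s_i)$. Since $\delta_{ij}\in R^*$, Hilbert reciprocity gives $(\delta_{ij}/s_i)=\sum_{v\in\Sigma}(s_i,\delta_{ij})_v$. Now use (a).
\end{proof}

The diagonal values are not determined by the type. In fact they can be prescribed freely.

\begin{lemma}\label{lem:exist}
Fix a type $e$, elements $b_1,\dots,b_d\in\Lambda$ and a finite extension $k'/k$. There is an admissible $s$ of type $e$ such that $B(x_i,x_i)=b_i$ for all $i$ and $F$ is linearly disjoint from $k'$ over $k$.
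\end{lemma}

\begin{proof}
We first choose $s_1,\dots,s_{d-1}$. These determine $L_d=L_d(s)$, and for $i<d$ they determine the element $M_i$ such that $L_i(s)=M_i+c_{id}s_d^n$.

Take distinct primes $\fq_1,\dots,\fq_d$ of $R$ such that $-Q'(a_d)/c_{d1}$ is an $n^{th}$ power modulo $\fq_d$. By strong approximation there are $s_1,\dots,s_{d-1}\in R$ satisfying (a) and the following conditions.
\begin{itemize}
\item For $i,j<d$, $\ord_{\fq_i}(s_j)$ is $1$ if $i=j$ and is $n$ otherwise.
\item $\ord_{\fq_d}(Q'(a_d)+c_{d1}s_1^n)=1$, and $\ord_{\fq_d}(s_j)=n$ for $1<j<d$.
\end{itemize}
By (\ref{eq:L}), $M_i$ is a unit at $\fq_i$ for $i<d$, and
\begin{equation}\label{eq:ords}
\big(\ord_{\fq_i}(s_1),\dots,\ord_{\fq_i}(s_{d-1}),\ord_{\fq_i}(L_d)\big)\ \text{ mod } n
\end{equation}
is the $i^{th}$ standard basis vector of $\Lambda^d$ for $1\le i\le d$. Write
\[
P_s(t)=(t-a_d)g(t)+s_d^n\,h(t),\qquad h(t)=Q'(a_d)^{-1}\prod_{j<d}(t-a_j).
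\]
Here $g$ is the monic polynomial of degree $d-1$ with $g(a_j)=s_j^n/(a_j-a_d)\ne0$ for $j<d$, and $g(a_d)=L_d\ne0$. The allowed tuples $(s_1,\dots,s_{d-1})$ are Zariski dense, and the map sending a tuple to $g$ is dominant. We may therefore assume that $g$ is separable.

We now impose conditions on $s_d$. Let $T$ be the set of primes of $R$ dividing $s_1\cdots s_{d-1}L_d$. For $\fp\in T$ choose a non-zero $y_\fp\in R/\fp$ with $M_i+c_{id}y_\fp^n\ne0$ for all $i<d$. This excludes at most $nd$ residues. For $v\in\Sigma$ choose $y_v\in\zeta^{e_{d,v}}\Omega_{d,v}$. Suppose $s_d\in R$ reduces to each $y_\fp$ and is close enough to each $y_v$. Then (a) and (b) hold, and
\begin{align*}
(L_i(s)/s_i)&=\sum_{\fp\in T}\ord_\fp(s_i)\,\big((M_i+c_{id}y_\fp^n)/\fp\big)\qquad(i<d),\\
(L_d/s_d)&=\sum_{v\in\Sigma}(y_v,L_d)_v+\sum_{\fp\in T}\ord_\fp(L_d)\,(y_\fp/\fp),
\end{align*}
the second equality by Hilbert reciprocity. By (\ref{eq:ords}), $y_{\fq_i}$ affects only the $i^{th}$ of these $d$ expressions, where its symbol has coefficient $1$. By $(*)$ we can choose $y_{\fq_i}$ so that the $i^{th}$ expression equals $-b_i$. By strong approximation, the resulting conditions on $s_d$ hold throughout some progression $y_0+N_0\Z$, with $y_0\in R$ and $N_0$ a positive integer.

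Finally, regard $s_d=y$ as a variable. The curve defined by $P_s(t)=0$ and $w_i^n=a_i-t$, for $1\le i\le d$, is the Kummer cover of the $t$-line given by the functions
\[
a_1-t,\ \dots,\ a_d-t,\quad (a_d-t)g(t)/h(t).
\]
Their orders at a root of $g$ and at the $a_i$ show that they generate a subgroup $(\Z/n)^{d+1}$ of $\bar k(t)^*/(\bar k(t)^*)^n$. So the curve is geometrically irreducible. It has degree $dn^d$ over the $y$-line. Hilbert subsets of a number field contain infinitely many rational integers \cite[Ch.~9]{Lang}. Hence the fiber over some $s_d\in y_0+N_0\Z$ is the spectrum of a field, even after base change to $k'$. This gives (c) and the linear disjointness. Lemma \ref{lem:B} completes the proof.
\end{proof}

\section{Analysis of $x_i\cup x_j\cup x_l$}\label{s:triple}

For admissible $s$ and distinct $i,j,l$, put $\Theta_{ijl}(s)=\inv(x_i\cup x_j\cup x_l)$. We will show that this depends only on the type of $s$, and find how it varies with the type. The signs $\pm$ in this section depend only on conventions.

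We use the classical Heisenberg cover behind the Steinberg relation; compare \cite{Sharifi}. Let $H$ be the group of upper unitriangular $3\times3$ matrices over $\Lambda$. The two entries adjacent to the diagonal are characters of $H$. Their cup product is zero, being the coboundary of the corner entry up to sign.

\begin{lemma}\label{lem:heis}
There is an $H$-torsor $\mathcal H$ over $\Spec k[u,u^{-1},(1-u)^{-1}]$ whose two associated $\Lambda$-torsors are those of the $n^{th}$ roots of $u$ and of $1-u$. Its fiber at a point $u$ of a number field is unramified at every prime $\mathfrak P\nmid n$ for which $\ord_{\mathfrak P}(u)$ and $\ord_{\mathfrak P}(1-u)$ are non-negative multiples of $n$.
\end{lemma}

\begin{proof}
Define $\mathcal H$ by
\[
\alpha_1^n=u,\qquad\alpha_2^n=1-u,\qquad\gamma^n=\Delta(\alpha_1):=\prod_{b=1}^{n-1}(1-\zeta^b\alpha_1)^b .
\]
We have $\Delta(\zeta\alpha_1)=\Delta(\alpha_1)(1-\alpha_1)^n/(1-u)$. So there are automorphisms sending $(\alpha_1,\alpha_2,\gamma)$ to
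\[
(\zeta\alpha_1,\ \alpha_2,\ \gamma(1-\alpha_1)/\alpha_2),\qquad(\alpha_1,\zeta\alpha_2,\gamma),\qquad(\alpha_1,\alpha_2,\zeta\gamma).
\]
Each has order $n$. The third commutes with the first two and is their commutator up to inversion. This makes $\mathcal H$ an $H$-torsor.

At a prime $\mathfrak P$ as in the statement, $\alpha_1$ and $\alpha_2$ generate an unramified local extension. In it, the $1-\zeta^b\alpha_1$ for $0\le b<n$ are integral, at most one is a non-unit, and their product is $1-u$. So the valuation of $\Delta(\alpha_1)$ is divisible by $n$.
\end{proof}

For $i\ne j$ let $\mathcal H_{ij}$ be the pullback of $\mathcal H$ by $u=(a_i-t)/\delta_{ji}$. Note that $1-u=(a_j-t)/\delta_{ij}$. The ring of germs of analytic functions at a point over a local field is Henselian, so a finite \'etale torsor is analytically constant near each point. We can therefore take $\mathcal N_v$ so small that the following holds for all $i\ne j$.
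\begin{enumerate}
\item[$(**)$] For $\theta\in\mathcal N_v$, there is an isomorphism of $H$-torsors over $A_v$ from the fiber of $\mathcal H_{ij}$ at $\theta_v$ to the fiber at $\theta$ that multiplies $\alpha_1$ by $\epsilon_i(\theta)$ and $\alpha_2$ by $\epsilon_j(\theta)$.
\end{enumerate}

\begin{lemma}\label{lem:triple}
Let $s$ and $s'$ be admissible of types $e$ and $e+\nu$. Then
\[
\Theta_{ijl}(s')-\Theta_{ijl}(s)=\pm\sum_{v\in\Sigma}\Big(\nu_{i,v}(\delta_{ij},\delta_{il})_v+\nu_{j,v}(\delta_{jl},\delta_{ji})_v+\nu_{l,v}(\delta_{li},\delta_{lj})_v\Big).
\]
\end{lemma}

\begin{proof}
Objects attached to $s'$ carry a prime. Coefficients are $\Lambda$ unless stated otherwise, and we write cup products by juxtaposition. Let $V=\Spec R$, and let $U\subset X$ and $U'\subset X'$ be its inverse images. Put $D=\coprod_{v\in\Sigma}\Spec A_v$, and consider the diagram
\[
W=(U\leftarrow D\to U').
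\]
A sheaf on $W$ consists of \'etale sheaves on $U$, $D$ and $U'$, together with maps to the middle sheaf from the pullbacks of the outer two. These sheaves form a topos. A torsor on $W$ under a finite group is a pair of torsors on $U$ and $U'$ with an isomorphism over $D$. There is a Mayer--Vietoris sequence
\[
\cdots\to H^{q-1}(D)\xrightarrow{\ \partial\ }H^q(W)\to H^q(U)\oplus H^q(U')\to H^q(D)\to\cdots,
\]
in which $\partial$ is linear over $H^*(W)$ up to sign.

By class field theory $H^3(U)=0$, and the image of $H^2(U)$ in $H^2(D)$ is the kernel of the sum of the local invariants \cite[II.2]{Milne}. The same holds for $U'$. So there is an isomorphism $\int_W:H^3(W)\to\Lambda$ such that $\int_W\partial b$ is the sum of the local invariants of $b$.

Let $\rho_i=\epsilon_i(\theta')/\epsilon_i(\theta)\in\prod_vA_v^*$, so that $\rho_i^n=(a_i-\theta')/(a_i-\theta)$. Multiplication by $\rho_i$ glues the Kummer torsors $x_i$ and $x_i'$ to a class $z_i\in H^1(W)$. We compute $\int_Wz_iz_jz_l$ in two ways.

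\smallskip
\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
\int_Wz_iz_jz_l=\pm\big(\Theta_{ijl}(s')-\Theta_{ijl}(s)\big).
\end{equation}
Let $\bar D$ be the spectrum of the maximal order of $\prod_vA_v$, and let $\bar W=(X\leftarrow\bar D\to X')$. The torsors $z_i$ extend to $\bar W$, because $x_i$ and $x_i'$ are unramified. Since $H^q(\bar D)=0$ for $q\ge2$, we have $H^3(\bar W)=H^3(X)\oplus H^3(X')$. The extended triple product has components $x_ix_jx_l$ and $x_i'x_j'x_l'$.

The summand $H^3(X)$ is the third cohomology group of the subsheaf $(\Lambda,\Lambda,0)$ of $\Lambda$ on $\bar W$. On $W$ this subsheaf has cohomology $H^*_c(U)$. Restriction from $\bar W$ to $W$ is then the excision isomorphism
\[
H^3(X)\cong H^3_c(U)=\mathrm{coker}\big(H^2(U)\to H^2(D)\big),
\]
under which $\inv$ is the sum of the local invariants up to a universal sign \cite[II.2]{Milne}. The summand $H^3(X')$ is treated in the same way. It enters with the opposite sign, because the Mayer--Vietoris map to $H^q(D)$ is a difference. This proves (\ref{eq:step1}).

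\smallskip
\emph{Step 2.} Let $\kappa_{ij}$ denote $[\delta_{ij}]\in H^1(V)$ and also its pullback to $W$. By Lemmas \ref{lem:B} and \ref{lem:heis}, the fibers of $\mathcal H_{ij}$ at $\theta$ and $\theta'$ extend to $H$-torsors on $U$ and $U'$. By $(**)$ they glue to an $H$-torsor on $W$ whose two characters are $z_i-\kappa_{ji}$ and $z_j-\kappa_{ij}$. The product of these classes is therefore zero, that is,
\begin{equation}\label{eq:stein}
z_iz_j=z_i\kappa_{ij}+\kappa_{ji}z_j-\kappa_{ji}\kappa_{ij}.
\end{equation}
Similarly, the fiber at $t=a_l$ gives $\kappa_{li}\kappa_{lj}=\kappa_{li}\kappa_{ij}+\kappa_{ji}\kappa_{lj}-\kappa_{ji}\kappa_{ij}$ in $H^2(V)$. Multiply (\ref{eq:stein}) by $z_l$, and apply (\ref{eq:stein}) again to $z_iz_l$ and $z_jz_l$. Since $H^3(V)=0$, we get
\begin{align}
z_iz_jz_l&=z_i\kappa_{ij}\kappa_{il}+z_j\kappa_{jl}\kappa_{ji}+z_l(\kappa_{li}\kappa_{ij}+\kappa_{ji}\kappa_{lj}-\kappa_{ji}\kappa_{ij})\nonumber\\
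&=z_i\kappa_{ij}\kappa_{il}+z_j\kappa_{jl}\kappa_{ji}+z_l\kappa_{li}\kappa_{lj}.\label{eq:step2}
\end{align}

\smallskip
\emph{Step 3.} We claim that for $b\in H^2(V)$,
\begin{equation}\label{eq:step3}
\int_Wz_i\,b=\pm\sum_{v\in\Sigma}\nu_{i,v}\inv_v(b).
\end{equation}
Let $D_0=\coprod_{v\in\Sigma}\Spec k_v$ and $W_0=(V\leftarrow D_0\to V)$, and define $\int_{W_0}$ as before. The map $\pi:W\to W_0$ is finite and flat on each component, and its two squares are cartesian. So $\pi_*$ is exact, and the norm defines a map of sheaves $\pi_*\mu_n\to\mu_n$. The induced map $\Norm:H^*(W)\to H^*(W_0)$ is linear over $H^*(W_0)$ and commutes with $\partial$. Corestriction of local Brauer groups preserves invariants. Hence
\[
\int_Wz_i\,b=\int_{W_0}\Norm(z_i)\,b .
\]
The class $\Norm(z_i)$ is obtained by gluing the torsors of $n^{th}$ roots of $s_i^n$ and of $(s_i')^n$ through multiplication by $\Norm(\rho_i)$. These torsors are trivialized by $s_i$ and $s_i'$. By (\ref{eq:si}) we have $s_i'=\zeta^{\nu_{i,v}}s_i\Norm(\rho_i)$ in $k_v$. So $\Norm(z_i)=\pm\partial\big((\nu_{i,v})_v\big)$, and (\ref{eq:step3}) follows from the linearity of $\partial$.

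Since $\inv_v([\delta][\delta'])=\pm(\delta,\delta')_v$, the lemma follows from (\ref{eq:step1}), (\ref{eq:step2}) and (\ref{eq:step3}).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Clearly (iii) implies (i), and (i) implies (ii) by Lemma \ref{lem:symm}. Assume (ii). We may suppose $r=d$. Indeed, if $r<d$ we can extend $\tau$ by zero on the additional classes (\ref{eq:basis}), and then compose the resulting $f$ with the projection to $(\Z/n)^r$. Put $b_{ij}=\varepsilon\,\tau(\chi_i\cup\beta\chi_j)$. We now specify the data $a_i$, $\lambda_v$ and $e$ of \S\ref{s:fields}.

The order of $\zeta$ in $k^*/(k^*)^n$ is $n/m$, so the character $[\zeta]$ has image $m\Lambda$. By the Chebotarev density theorem there are primes $\fp_{ij}$ for $i<j$ and $\fr_{ijl}$ for $i<j<l$ with
\[
(\zeta/\fp_{ij})=m,\qquad(\zeta/\fr_{ijl})=0 .
\]
We take them to be distinct, outside $\Sigma_0$, prime to $n$ and of norm greater than $d$. By the Chinese remainder theorem, choose $a_1,\dots,a_d\in O_k$ with the following properties.
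\begin{itemize}
\item At $\fp_{ij}$, the element $\delta_{ij}=-\delta_{ji}$ has valuation $1$, and all other differences are units.
\item At $\fr_{ijl}$, the element $\delta_{ij}$ is a unit with $(\delta_{ij}/\fr_{ijl})=1$, the element $\delta_{il}$ has valuation $1$, and $\delta_{ih}\equiv1$ for $h\notin\{i,j,l\}$.
\end{itemize}
The $a_i$ are then distinct, and all the $\fp_{ij}$ and $\fr_{ijl}$ lie in $\Sigma$.

For $v=\fp_{ij}$ choose a unit $\lambda_v$ with $(\lambda_v/\fp_{ij})=b_{ij}$. By (ii) we can also choose $e_{j,v}$ with $m\,e_{j,v}=b_{ji}-b_{ij}$. Let all other $\lambda_v$ be $1$, and let all other entries of $e$ be $0$. Consider families $\nu$ whose only possibly non-zero entries are the $\nu_{i,v}$ with $v=\fr_{ijl}$. Let $s'$ be admissible of type $e+\nu$.

We first apply Lemma \ref{lem:B} to a pair $i<j$. The places $\fr$ contribute nothing, since $\zeta$ is an $n^{th}$ power there. A place $\fp$ attached to another pair contributes nothing, since both arguments of the symbol are units. At the remaining places other than $\fp_{ij}$, the first argument is $1$. With $v=\fp_{ij}$ we therefore get
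\[
B(x_i',x_j')=(\lambda_v/\fp_{ij})=b_{ij},\qquad B(x_j',x_i')=b_{ij}+m\,e_{j,v}=b_{ji}.
\]

Next, use Lemma \ref{lem:exist} to fix one admissible $s$ of type $e$. At $v=\fr_{ijl}$ we have $(\delta_{ij},\delta_{il})_v=1$, while $\delta_{ih}$ is an $n^{th}$ power for $h\notin\{i,j,l\}$. So in Lemma \ref{lem:triple} the entry $\nu_{i,v}$ affects only the triple $\{i,j,l\}$, and
\[
\Theta_{ijl}(s')=\Theta_{ijl}(s)\pm\nu_{i,\fr_{ijl}}\qquad(i<j<l).
\]
Choose $\nu$ so that the right side is $\tau(\chi_i\cup\chi_j\cup\chi_l)$ for every triple.

Finally, Lemma \ref{lem:exist} gives an admissible $s'$ of type $e+\nu$ with $B(x_i',x_i')=b_{ii}$ for all $i$. The homomorphism $f=(x_1',\dots,x_d')$ is surjective by Definition \ref{def:adm}(c). By Lemma \ref{lem:artin}, $S(f,\cdot)$ and $\tau$ agree on the basis (\ref{eq:basis}). The field $F'$ has degree $d$ over $k$ and has the prescribed completions. It can be taken linearly disjoint from any given finite extension of $k$, so there are infinitely many such fields. \qed

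\section{Proof of Theorem \ref{thm:density}}

Let $\omega_1,\dots,\omega_h\in k^*$ represent the finitely many classes in $k^*/(k^*)^n$ that generate $n^{th}$ powers of ideals. In this section, $\Sigma$ consists of the infinite places of $k$, the places over $n$ and the places where some $\omega_j$ is not a unit.

By class field theory and the Chebotarev density theorem, there is a set $\mathcal L$ of rational primes, of positive density, with the following properties. Each $\ell\in\mathcal L$ lies under no place of $\Sigma$. It splits completely in the field generated over $k$ by all $(n^2)^{th}$ roots of $1,\omega_1,\dots,\omega_h$. Some prime of $k$ over $\ell$ has a generator $\pi_\ell$ that is an $n^{th}$ power at every place of $\Sigma$. We identify the completion of $k$ at $\pi_\ell$ with $\Q_\ell$.

Suppose $\ell\in\mathcal L$ is totally ramified in $E$. Then $E\otimes\Q_\ell\cong\Q_\ell((u_\ell\pi_\ell)^{1/n})$ for a unique $u_\ell\in\Z_\ell^*/(\Z_\ell^*)^n$. The field $F=kE$ has degree $n$ over $k$, and $\pi_\ell O_F=\mathfrak L^n$ for a prime $\mathfrak L$ with residue field $\mathbb{F}_\ell$. So $x_\ell=[\pi_\ell]$ lies in $Y:=H^1(X,\Lambda)$, and $\fa(x_\ell)=\mathfrak L$. If $\ell'$ is a second such prime, then
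\begin{equation}\label{eq:genus}
B(x_\ell,x_\ell)=-(u_\ell/\pi_\ell),\qquad B(x_\ell,x_{\ell'})=(\pi_{\ell'}/\pi_\ell).
\end{equation}

\begin{lemma}\label{lem:gensym}
For such $\ell$ and all $y\in Y$ we have $B(y,x_\ell)=B(x_\ell,y)$.
\end{lemma}

\begin{proof}
Write $y=[\xi]$, where $\xi O_F=\fa^n$ and $\fa$ is prime to $\mathfrak L$. Then $\Norm_{F/k}(\xi)=\omega_j\gamma^n$ for some $j$ and some $\gamma\in k^*$. The ideals $\Norm_{F/k}(\fa)$ and $\gamma O_k$ agree outside $\Sigma$. The character $[\pi_\ell]$ of $k$ is unramified outside $\pi_\ell$ and trivial on $\Sigma$. Functoriality of the Artin map and Hilbert reciprocity give
\[
B(y,x_\ell)=\sum_{v\ne\pi_\ell}(\pi_\ell,\gamma)_v=(\gamma/\pi_\ell).
\]
On the other hand, total ramification gives $\xi^n\equiv\omega_j\gamma^n$ mod $\mathfrak L$. In the residue field $\omega_j$ is an $(n^2)^{th}$ power and $\zeta$ is an $n^{th}$ power. So $\xi/\gamma$ is an $n^{th}$ power there, and $B(x_\ell,y)=(\xi/\mathfrak L)=(\gamma/\pi_\ell)$.
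\end{proof}

\begin{lemma}\label{lem:rank}
Fix $\rho\ge1$. For a set of $E$ of density one, there is a finite set $I\subset\mathcal L$ of primes totally ramified in $E$ such that the matrix $(B(x_\ell,x_{\ell'}))_{\ell,\ell'\in I}$ has a diagonal entry equal to $1$ and has rank at least $\rho$ modulo every prime $p\mid n$.
\end{lemma}

\begin{proof}
We use the following theorem of Wood \cite[\S1]{Wood}. Order the characters of $\mathrm{Gal}(\bar\Q/\Q)$ with image $\Z/n$ by conductor. Then their local components at finitely many odd primes are asymptotically independent, and a given character $\Q_\ell^*\to\Z/n$ occurs with probability proportional to the reciprocal of its conductor. When $n=2$ the imaginary fields have positive density, so it is enough to work with all $E$.

It follows that each of the $n$ totally ramified possibilities for $E\otimes\Q_\ell$ has probability $\varphi(n)/(n(\ell+n-1))$. Let $I$ be the set of totally ramified primes among the first $M$ elements of $\mathcal L$. Since $\sum_{\ell\in\mathcal L}1/\ell$ diverges, $\#I\to\infty$ in probability as $M\to\infty$. Given $I$, formula (\ref{eq:genus}) shows that the off-diagonal entries are fixed, while the diagonal entries are independent and uniform in $\Lambda$.

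Reveal the diagonal entries one at a time, and consider the leading square blocks modulo $p$. Border a maximal non-singular submatrix of one block by the next row and column. The resulting determinant is a non-constant affine function of the new diagonal entry. So at each step the rank increases with conditional probability at least $1/2$. Hence the probability of both required properties tends to $1$ as $M\to\infty$.
\end{proof}

Let $E$ and $I$ be as in Lemma \ref{lem:rank}. By Lemma \ref{lem:artin}, $S(y,c)$ is a fixed unit multiple of $q(y)=B(y,y)$. For each prime $p\mid n$, the subgroup
\[
Y(p)=\{y\in Y: B(x_\ell,y)\in p\Lambda\text{ for all }\ell\in I\}
\]
has index at least $2^\rho$. A non-surjective $y$ takes values in some $p\Lambda$, and so lies in $Y(p)$. Thus the proportion of non-surjective elements of $Y$ is at most $n2^{-\rho}$.

Let $\psi:\Lambda\to\mathbb{C}^*$ be a non-trivial character, and let $g_\psi$ be the average of $\psi\circ q$ over $Y$. Let $Y_\psi$ be the group of $y$ with $\psi(B(x,y)+B(y,x))=1$ for all $x\in Y$. Then $\psi\circ q$ is a character on $Y_\psi$, and expanding the square gives
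\[
|g_\psi|^2=\frac1{\#Y}\sum_{y\in Y_\psi}\psi(q(y)).
\]
If $\psi^2\ne1$, then $\ker(\psi^2)\subset p\Lambda$ for some $p\mid n$. Lemma \ref{lem:gensym} gives $Y_\psi\subset Y(p)$, so $|g_\psi|^2\le2^{-\rho}$. If $\psi^2=1$, the same lemma shows that $x_\ell\in Y_\psi$ for all $\ell\in I$. One of these classes has $q(x_\ell)=1$, so $g_\psi=0$.

By Fourier inversion, the proportion of $y\in Y$ with any given value of $q$ is within $2^{-\rho/2}$ of $1/n$. Discarding the non-surjective $y$ and taking $\rho$ large proves the theorem. \qed

\section{Proof of Corollary \ref{cor:base} and of Theorem \ref{thm:degrees}}

We may take $c=\chi\cup\beta\chi$, where $\chi$ is the identity character of $\Z/n$. Let $(b_{ij})$ be a $d\times d$ matrix over $\Lambda$ that is symmetric modulo $m$. Theorem \ref{thm:main} gives infinitely many $F$ of degree $d$ over $k$ with a surjection $(x_1,\dots,x_d):\pi_1(X)\to\Lambda^d$ such that $\inv(x_i\cup\beta x_j)=b_{ij}$. Then
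\[
S\Big(\sum_it_ix_i,\ c\Big)=\sum_{i,j}b_{ij}t_it_j,
\]
and $\sum_it_ix_i$ is surjective as soon as some $t_i$ equals $1$. In the following choices, all unspecified entries are zero.

Taking $b_{22}=1$ gives $S(x_1,c)=0$ and $S(x_2,c)=1$. If $m$ is odd, take $b_{12}=(1+m)/2$ and $b_{21}=(1-m)/2$. Then $S(x_1+tx_2,c)=t$, so $F$ is full. If $d\ge3$, take $b_{12}=b_{21}=b_{33}=1$. Then $S(x_1+tx_2,c)=2t$ and $S(x_1+tx_2+x_3,c)=2t+1$, so $F$ is again full. This proves part (i) of Corollary \ref{cor:base}.

For part (ii), take $b_{ii}=\varepsilon$ for all $i$. By Lemma \ref{lem:artin}, the $n$-torsion classes $\fa(x_i)$ then define a section of the surjection $(x_1,\dots,x_d):Cl(O_F)\to\Lambda^d$.

We turn to Theorem \ref{thm:degrees}. A full field is totally complex and contains $\Q(\zeta)$. So its degree is even and divisible by $\varphi(n)$, and at most one full field has degree $\varphi(n)$. This proves necessity.

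For sufficiency when $n>2$, apply Corollary \ref{cor:base}(i) to $k=\Q(\zeta)$, for which $m=1$. When $n=2$, apply it to $k=\Q(\sqrt{-3})$, for which $m=1$ as well. This gives every even $N\ge4$. The remaining case $n=N=2$ follows from Theorem \ref{thm:density} with $k=\Q$. \qed

\end{document}
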